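\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\one}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[Optimal modulus of continuity for weak extremals]{The optimal modulus of continuity for the regularity of weak extremals in dimension two}
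\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Rivi\`ere, weak extremals of conformally invariant double integrals are continuous. By an example of Frehse, this can fail if the coefficients also depend on the point $x$ of the domain. We determine exactly how much continuity in $x$ is needed. All weak extremals of all integrals
\[
\int g_{ij}(x,u)\na u^i\cdot\na u^j+b_{ij}(x,u)\na u^i\cdot\na^\perp u^j
\]
whose coefficients, as $C^1$ functions of $u$, have modulus of continuity $\om$ in $x$ are continuous if and only if
\[
\int_0^{1/2}\Big(\int_r^1\frac{\om(s)}s\,ds\Big)^{-2}\frac{dr}r=\infty .
\]
This condition is weaker than the Dini and square Dini conditions; it admits $\om(r)=(\log\log\frac1r/\log\frac1r)^{1/2}$. It also gives the optimal subquadratic growth in the gradient for regularity of planar systems $\Delta u=f$ without any structure.
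\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

Morrey \cite{Morrey} proved that minimizers of double integrals with quadratic growth are H\"older continuous, however roughly the integrand depends on the independent variable. Other critical points are harder to handle. All that is known about them is the Euler--Lagrange system, whose right hand side is merely integrable. Frehse \cite{Frehse73} found a system of this growth with a bounded discontinuous solution in $W^{1,2}$. He then showed in \cite{Frehse75} that variational structure alone does not help: an integral $\int a(x,u)|\na u|^2$, with $a$ between two positive constants, can have an unbounded weak extremal. Further examples were given by Beck and Frehse \cite{BF}.

Hildebrandt \cite{Hildebrandt} conjectured that conformal invariance rules out such behaviour. Gr\"uter \cite{Gruter} showed that, under natural assumptions, the conformally invariant integrals are those built from a Riemannian metric $g$ and a two-form $b$ on the target. The conjecture was proved by H\'elein for harmonic maps (see \cite{Helein}), by Bethuel \cite{Bethuel} for the equation of prescribed bounded Lipschitz mean curvature, and in general by Rivi\`ere \cite{Riviere}. Rivi\`ere wrote the Euler--Lagrange system as
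\begin{equation}\label{eq:riv}
-\Delta u=\Om\cdot\na u,\qquad \Om\in L^2,\quad \Om_{ij}=-\Om_{ji},
\end{equation}
and used a Coulomb gauge to turn \eqref{eq:riv} into a conservation law. Later work treats higher dimensions \cite{RS}, inhomogeneous terms \cite{MS,ST}, and systems of higher order (see \cite{GX} and its references).

The integral of \cite{Frehse75} has the form found by Gr\"uter, except that its coefficient also depends on $x$, in a way that is not continuous uniformly in $u$. So the counterexample and the theorem both concern the class
\begin{equation}\label{eq:F}
\cF(u)=\frac12\int_D g_{ij}(x,u)\na u^i\cdot\na u^j+b_{ij}(x,u)\na u^i\cdot\na^\perp u^j\,dx .
\end{equation}
Here $D\subset\R^2$ is open, $\na^\perp=(-\pa_{x_2},\pa_{x_1})$, and $u$ takes values in $\cN$, which is either $\R^m$ or a smooth closed submanifold of $\R^m$. For each $x$, $g(x,\cdot)$ is a Riemannian metric and $b(x,\cdot)$ is a two-form on $\cN$. We call $u\in W^{1,2}(D,\cN)$ a \emph{weak extremal} if $\frac d{dt}|_{t=0}\cF(\pi(u+t\varphi))=0$ for all $\varphi\in C_c^\infty(D,\R^m)$, where $\pi$ is the nearest point projection onto $\cN$.

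If the coefficients are Lipschitz in $x$, then $g(x,u(x))$ belongs to $W^{1,2}_{\rm loc}$ and the gauge method can be adapted. For rougher coefficients this matrix need not be weakly differentiable, and there is no $L^2$ connection to which a gauge transformation could be applied. Recently, Di Fratta \cite{DF} treated bounded solutions of $-\dv(A\na u)=\Om\cdot\na u+f$ with a H\"older continuous $2\times2$ matrix $A(x)$, assuming that $\dv\Om\in L^q$ for some $q>1$. That assumption is not available for \eqref{eq:F}. The gap between the results of Frehse and Rivi\`ere leads to the following question.

\begin{problem}\label{prob:main}
How much continuity in $x$ must the coefficients of \eqref{eq:F} have in order that all weak extremals be continuous?
\end{problem}

The purpose of this paper is to answer Problem \ref{prob:main} for every modulus of continuity. By a \emph{modulus} we mean a continuous, concave, nondecreasing function $\om$ on $[0,\infty)$ with $\om(0)=0$ and $\om(r)>0$ for $r>0$. We write $c=(g,b)$ and assume that, for some $\Lambda\ge1$ and all $x,x'\in D$,
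\begin{equation}\label{eq:coef}
g\ge\Lambda^{-1}I,\qquad \|c(x,\cdot)\|_{C^1(\cN)}\le\Lambda,\qquad
\|c(x,\cdot)-c(x',\cdot)\|_{C^1(\cN)}\le\Lambda\,\om(|x-x'|).
\end{equation}
The answer is given by the condition
\begin{equation}\label{eq:D}
\int_0^{1/2}\Big(\int_r^1\frac{\om(s)}s\,ds\Big)^{-2}\frac{dr}r=\infty .
\end{equation}

\begin{theorem}\label{thm:main}
Let $\om$ be a modulus.
\begin{itemize}
\item[(i)] If \eqref{eq:D} holds and the coefficients satisfy \eqref{eq:coef}, then every weak extremal of \eqref{eq:F} belongs to $W^{1,p}_{\rm loc}(D)$ for all $p<\infty$. In particular it is locally H\"older continuous with every exponent less than one.
\item[(ii)] Suppose that \eqref{eq:D} fails. Let $\cN$ be any closed manifold of positive dimension, or $\R^m$ with $m\ge2$. Then there are coefficients on the unit disc which satisfy \eqref{eq:coef}, with $b=0$ and each $g(x,\cdot)$ smooth, such that \eqref{eq:F} has a bounded weak extremal that is discontinuous at the origin.
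\end{itemize}
\end{theorem}

For example, suppose that near zero
\[
\om(r)=\Big(\log\frac1r\Big)^{-\alpha}\Big(\log\log\frac1r\Big)^{\beta},\qquad\alpha>0 .
\]
Then \eqref{eq:D} holds exactly when $\alpha>\frac12$, or $\alpha=\frac12$ and $\beta\le\frac12$. Every modulus with $\int_0^1\om(s)^2\,ds/s<\infty$ satisfies \eqref{eq:D}, by the Cauchy--Schwarz inequality, and the example shows that the converse is false.

Part (i) is a special case of a result for systems that need not be variational. For $\cN=\R^m$, let $a(x,y)$ be the symmetric endomorphism of $\R^m\otimes\R^2$ given by $(a\xi)_i=g_{ij}\xi^j+b_{ij}(\xi^j)^\perp$. Consider
\begin{equation}\label{eq:sys}
-\dv\big(a(x,u)\na u\big)+\tfrac12\,\pa_ya(x,u)\na u\cdot\na u=\Om\cdot\na u-\dv E+f\qquad\text{in }D .
\end{equation}
The left hand side is the Euler--Lagrange operator of $\cF$. With $\jb\xi=1+|\xi|$, we assume that $\Om,E,f$ are measurable, that $\Om_{ij}=-\Om_{ji}$, and that
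\begin{equation}\label{eq:growth}
|\Om|\le\Lambda|\na u|,\qquad
|E|\le\Lambda\,\om\Big(\frac1{\jb{\na u}}\Big)\jb{\na u},\qquad
|f|\le\Lambda\,\om\Big(\frac1{\jb{\na u}}\Big)\jb{\na u}^2 .
\end{equation}

\begin{theorem}\label{thm:sys}
Assume \eqref{eq:coef}, \eqref{eq:D} and \eqref{eq:growth}. Then every distributional solution $u\in W^{1,2}(D,\R^m)$ of \eqref{eq:sys} belongs to $W^{1,p}_{\rm loc}(D)$ for all $p<\infty$.
\end{theorem}

The solution is not assumed to be bounded. The terms $E$ and $f$ allow one to add to the integrand of \eqref{eq:F} a term $R(x,u,\na u)$ which is only measurable in $x$ and is neither convex nor homogeneous in $\na u$, as long as its derivatives obey \eqref{eq:growth}. The bound on $f$ is optimal already for the Laplacian.

\begin{corollary}\label{cor:sub}
Condition \eqref{eq:D} is necessary and sufficient for the continuity of all $W^{1,2}$ solutions in planar domains of
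\[
\Delta u=f,\qquad |f|\le\om(1/\jb{\na u})\jb{\na u}^2 .
\]
\end{corollary}

We outline the proof. Freezing the coefficients on a disc produces an error that is small only in $L^1$, so the usual iteration on shrinking discs does not close. We work with level sets of the gradient instead. Roughly speaking, we show that the weak $L^2$ norm of $\na u$ above height $\lambda$ is bounded by
\[
\int_{\{|\na u|>\lambda\}}\om(1/|\na u|)\,|\na u|^2
\]
plus a negative power of $\lambda$. This is a Riccati inequality in the variable $\log\lambda$. Under \eqref{eq:D}, its solutions of finite energy decay like a power of $\lambda$. The estimate is obtained by testing \eqref{eq:sys} with a bounded solution of an adjoint system. The main point is the choice of that system. At each point we mollify the coefficients at a scale determined by the maximal function of $\na u$, and we change the scale only when $\om$ has been halved. The losses caused by these changes form a geometric series, whatever $\om$ is.

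Several ingredients come from earlier work. For \eqref{eq:riv}, the homogeneous adjoint system is the equation behind Rivi\`ere's conservation law \cite{Riviere}, and as in that paper the $L^\infty$ bound rests on the inequality of Wente \cite{Wente} and Brezis--Coron \cite{BC}. Measuring the gradient in a weak Lebesgue space and using Lorentz duality goes back to Bethuel \cite{Bethuel}; see also H\'elein \cite{Helein}, and Guo and Xiang \cite{GX} for higher order systems. Powers of a maximal function were used as weights for nonlinear elliptic systems by Bul\'\i\v cek, Diening and Schwarzacher \cite{BDS}. Our counterexample is modelled on those of Frehse.

Section \ref{sec:prelim} collects the tools. Section \ref{sec:radial} studies radial solutions, which explain \eqref{eq:D} and prove its necessity. Theorem \ref{thm:sys} is proved in Section \ref{sec:general}, and Section \ref{sec:open} records a question that we leave open. The appendix reduces closed targets to $\R^m$.

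\section{Preliminaries and auxiliary results}\label{sec:prelim}

We write $B$ for the open unit disc, and $\pa_k$ for $\pa/\pa y^k$. Norms without a domain are taken over $\R^2$.

\subsection{Moduli and a discrete Riccati inequality}

A modulus is subadditive, and $q\mapsto q\,\om(1/q)$ is nondecreasing. A change of variables shows that \eqref{eq:D} is preserved when $\om(r)$ is replaced by $\om(\rho r)$ with $0<\rho\le1$. For integers $t\ge0$ we set
\begin{equation}\label{eq:sigma}
\om_t=\om(2^{-t}),\qquad \sigma_t=\max_{0\le s\le t}2^{-(t-s)/8}\om_s,\qquad W_t=1+\sum_{0\le s<t}\sigma_s .
\end{equation}
Since $\sigma_{t+1}=\max(2^{-1/8}\sigma_t,\om_{t+1})$, the sequence $\sigma_t$ is positive and nonincreasing. Moreover
\begin{equation}\label{eq:slow}
\sigma_t\le\om(1),\qquad \om_s\le2^{|s-t|/8}\sigma_t\qquad(s,t\ge0).
\end{equation}
We also have $\sum_{s<t}\sigma_s\le C\sum_{s<t}\om_s\le C\om(1)+C\int_{2^{-t}}^1\om(r)\,dr/r$. Hence \eqref{eq:D} implies
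\begin{equation}\label{eq:W}
\sum_{t\ge0}W_t^{-2}=\infty .
\end{equation}
The next lemma is the only place in the regularity proof where \eqref{eq:D} is used.

\begin{lemma}\label{lem:riccati}
Assume \eqref{eq:D}. Let $\beta_t\ge0$ with $\sum_{t\ge0}\beta_t^2<\infty$, and put $Y_t=\sum_{s\ge t}\sigma_s\beta_s^2$. If
\[
\beta_t\le A\,(Y_t+2^{-t/8})\qquad\text{for all }t\ge0
\]
with some constant $A$, then $\beta_t\le2A\,2^{-t/8}$ for all large $t$.
\end{lemma}

\begin{proof}
It suffices to show that $Y_t<2^{-t/8}$ for large $t$. Suppose not. As $Y_t\to0$, there is $t_0$ with $Y_{t_0}\ge2^{-t_0/8}$ and $4A^2\sigma_0Y_{t_0}\le1-2^{-1/8}$. If $t\ge t_0$ and $Y_t\ge2^{-t/8}$, then
\[
Y_{t+1}=Y_t-\sigma_t\beta_t^2\ge Y_t(1-4A^2\sigma_tY_t)\ge2^{-1/8}Y_t .
\]
By induction these inequalities hold for all $t\ge t_0$. They give $1/Y_{t+1}-1/Y_t\le8A^2\sigma_t$. So there is $\kappa>0$ with $Y_t\ge\kappa/W_t$ for all $t\ge0$.

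For any sequence $z_t$, summation by parts gives
\[
\sum_{t=0}^{n-1}\frac{z_t-z_{t+1}}{\sigma_t}+\frac{z_n}{\sigma_{n-1}}
=\frac{z_0}{\sigma_0}+\sum_{t=1}^{n-1}z_t\Big(\frac1{\sigma_t}-\frac1{\sigma_{t-1}}\Big).
\]
The right hand side is nondecreasing in each $z_t$. For $z_t=Y_t$ the left hand side is at most $\sum_t\beta_t^2$. For $z_t=\kappa/W_t$ it is at least $\kappa\sum_{t<n}(W_tW_{t+1})^{-1}$. Letting $n\to\infty$ contradicts \eqref{eq:W}.
\end{proof}

\subsection{Lorentz spaces and weighted estimates}

We use the Lorentz spaces $L^{2,1}$ and $L^{2,\infty}$ through the following standard facts:
\begin{equation}\label{eq:lorentz}
\int|h_1h_2|\le C\|h_1\|_{L^{2,1}}\|h_2\|_{L^{2,\infty}},\qquad
\|\one_\Sigma\|_{L^{2,1}}\le C|\Sigma|^{1/2},\qquad |x|^{-1}\in L^{2,\infty}(\R^2).
\end{equation}
Let $\dot W^{1,4/3}$ be the space of $\chi\in L^4(\R^2,\R^m)$ with $\na\chi\in L^{4/3}$. The Sobolev inequality, and the $W^{1,1}$ trace inequality applied to $|\chi|^2$, give
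\begin{equation}\label{eq:sob}
\|\chi\|_{L^4}+\|\chi\|_{L^2(z+\pa B)}\le C\|\na\chi\|_{L^{4/3}}\qquad(z\in\R^2).
\end{equation}
Let $\Pi=\na\Delta^{-1}\dv$ be the projection onto gradients, acting on fields with values in $\R^m\otimes\R^2$. We write $L^p(w)$ for $L^p(\R^2,w\,dx)$.

\begin{lemma}\label{lem:T}
There are $\ep_0,C>0$, depending only on $m$, with the following property. Let $M$ be the Hardy--Littlewood maximal function of a nonzero function in $L^2(\R^2)$. Let $Q$ be a measurable field of endomorphisms of $\R^m\otimes\R^2$ with $\|Q\|_{L^\infty}\le\ep_0$. Then $T=\sum_{n\ge0}(-\Pi Q)^n\Pi$ has norm at most $C$ on each of the spaces
\[
L^{4/3},\quad L^2,\quad L^4,\quad L^{2,1},\quad L^2(M^{1/2}),\quad L^2(M^{-1/2}),\quad L^4(M^{-2}),
\]
and its definitions agree on their intersections. For $X\in L^{4/3}$, the field $TX$ is the gradient of the unique $\chi\in\dot W^{1,4/3}$ with $\dv((I+Q)\na\chi)=\dv X$.
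\end{lemma}

\begin{proof}
By Coifman and Rochberg \cite{CR}, $M^\gamma$ is an $A_1$ weight for $0<\gamma<1$, with constant depending only on $\gamma$. Hence $M^{\pm1/2}\in A_2$ and $M^{-2}=(M^{2/3})^{1-4}\in A_4$, with absolute constants. By Coifman and Fefferman \cite{CF}, a Calder\'on--Zygmund operator is bounded on $L^p(w)$ for $1<p<\infty$ and $w\in A_p$, with a bound that depends on $w$ only through its $A_p$ constant. Together with interpolation for $L^{2,1}$, this bounds $\Pi$ on all seven spaces. So the series converges in each of them if $\ep_0$ is small. The equation for $\chi$ is equivalent to $(I+\Pi Q)\na\chi=\Pi X$, which gives the last assertion.
\end{proof}

\subsection{Wente's inequality on annuli}

For $z\in\R^2$ put
\[
K_z(x)=\frac{x-z}{2\pi|x-z|^2}.
\]
If $A$ is an annulus centred at $z$, then $\int_A\na w\cdot K_z$ is the mean of $w$ on the outer circle minus its mean on the inner circle. The following estimate is the computation in \cite{BC}.

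\begin{lemma}\label{lem:wente}
For $w_1,w_2\in W^{1,2}(A)$,
\[
\Big|\int_Aw_1\na^\perp w_2\cdot K_z\Big|\le\frac1{2\pi}\|\na w_1\|_{L^2(A)}\|\na w_2\|_{L^2(A)} .
\]
\end{lemma}

\begin{proof}
In polar coordinates about $z$ the integral is $-\frac1{2\pi}\int\big(\int w_1\pa_\theta w_2\,d\theta\big)\frac{dr}r$. On each circle we may subtract from $w_1$ its mean. Now apply the Wirtinger and Cauchy--Schwarz inequalities.
\end{proof}

\section{Warm up: radial solutions}\label{sec:radial}

In this section we show where \eqref{eq:D} comes from. For $\kappa>0$ consider the scalar equation
\begin{equation}\label{eq:U}
\Delta U=-\kappa\,\om(|x|)\,|\na U|^2\qquad\text{in }B\setminus\{0\}.
\end{equation}
For radial $U$ and $t=\log(1/|x|)$ it reads $U_{tt}=-\kappa\,\om(e^{-t})U_t^2$. One solution is
\[
U(x)=\int_0^{\log(1/|x|)}\frac{dt}{\Phi(t)},\qquad \Phi(t)=1+\kappa\int_0^t\om(e^{-s})\,ds .
\]
It satisfies $|\na U|\le1/|x|$. Since $\Phi$ grows at most linearly, $U(x)\to\infty$ as $x\to0$. Its energy is
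\[
\int_B|\na U|^2=2\pi\int_0^\infty\frac{dt}{\Phi(t)^2},
\]
which is finite exactly when \eqref{eq:D} fails.

Recall that a point has zero capacity. Thus, if $w\in W^{1,2}(B)$, $h\in L^1(B)$ and $-\Delta w=h$ in $B\setminus\{0\}$, then logarithmic cutoff functions give $\int\na w\cdot\na\varphi=\int h\cdot\varphi$ for all compactly supported $\varphi\in W^{1,2}\cap L^\infty(B)$.

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let first $\cN$ be closed, and let $\gamma\colon\R\to\cN$ be a unit speed geodesic of the induced metric $g_\cN$. Put $u=\gamma(U)$, $\tau=\gamma'(U)$ and
\[
g(x,y)=\lambda(x,y)\,g_\cN(y),\qquad \lambda(x,y)=1-2\kappa\,\om(|x|)\,\tau(x)\cdot\big(y-u(x)\big),
\]
with $\lambda(0,y)=1$. We fix $\kappa$ so small that $\lambda\ge\frac12$ on $B\times\cN$.

\textbf{Step 1.} The coefficients satisfy \eqref{eq:coef}.

The function $\lambda-1$ is affine in $y$. Its coefficients have the form $\om(|x|)k(x)$ with $|k|+|x||\na k|\le C$. If $0<|x|\le|x'|$ and $d=|x-x'|$, then
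\[
\big|\om(|x|)k(x)-\om(|x'|)k(x')\big|\le C\om(d)+C\om(|x|)\min(1,d/|x|)\le C\om(d),
\]
by the concavity and monotonicity of $\om$. The case $x=0$ is immediate.

\textbf{Step 2.} The map $u$ is a discontinuous weak extremal.

Since \eqref{eq:D} fails, $u\in W^{1,2}(B,\cN)$. Along $u$ we have $\lambda=1$ and $\pa_y\lambda=-2\kappa\om(|x|)\tau$. So \eqref{eq:U} gives, away from the origin,
\[
-\dv(\lambda\na u)+\tfrac12\pa_y\lambda\,|\na u|^2=-|\na U|^2\gamma''(U).
\]
The right hand side is integrable and normal to $\cN$ at $u$. For $\varphi\in C_c^\infty(B,\R^m)$ we may test with the tangent field $d\pi(u)\varphi$. This shows that $u$ is a weak extremal. The image under $u$ of any punctured neighbourhood of $0$ contains a set $\gamma([s,\infty))$. The diameters of these sets are bounded below, because $|\gamma'|=1$ and $\gamma''$ is bounded. Thus $u$ is discontinuous at $0$.

For the target $\R^m$ with $m\ge2$, apply the construction to a circle in $\R^m$ and use Lemma \ref{lem:ext} of the appendix.
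\end{proof}

The function $U$ also proves the necessity in Corollary \ref{cor:sub}. Indeed $1/\jb{\na U}\ge|x|/2$, so $\om(|x|)\le2\om(1/\jb{\na U})$. If \eqref{eq:D} fails and $\kappa=\frac12$, then $U$ is an unbounded $W^{1,2}$ solution in $B$.

\section{General systems}\label{sec:general}

We now prove Theorem \ref{thm:sys}. It contains the sufficiency in Corollary \ref{cor:sub}, and together with Lemma \ref{lem:ext} it gives Theorem \ref{thm:main}(i).

In this section $C$ depends only on $m$ and $\Lambda$. The number $\ep>0$ will be chosen small in terms of $m$ and $\Lambda$, and $C$ does not depend on it. Constants $C_u$ may depend on the solution and on all the data, but not on the level $t$ below.

\subsection{Localization and the main estimate}\label{sec:local}

Fix $x_0\in D$. The field $X=a(x,u)\na u-E$ is locally in $L^2$ and has locally integrable divergence. For almost every small $\rho$, the trace of $u$ on $\pa B_\rho(x_0)$ is in $W^{1,2}$, the field $X$ is in $L^2(\pa B_\rho(x_0))$, and
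\[
\int_{B_\rho(x_0)}X\cdot\na\varphi+\varphi\cdot\dv X=\int_{\pa B_\rho(x_0)}\varphi\cdot X\nu\qquad\text{for all }\varphi\in W^{1,2}_{\rm loc}\cap L^\infty(\R^2).
\]
For the last assertion, use radial cutoffs and Lebesgue's differentiation theorem for a countable $C^1$-dense set of $\varphi$, and then mollify. Choose such a $\rho\le1$ with $\om(\rho)\le\ep$ and $\|\na u\|_{L^2(B_\rho(x_0))}\le\ep$.

We rescale $B_\rho(x_0)$ to $B$. This multiplies $\Om,E,f$ by $\rho,\rho,\rho^2$. Since $q\,\om(\rho/q)$ is nondecreasing in $q$, conditions \eqref{eq:coef} and \eqref{eq:growth} hold with the same $\Lambda$ and the modulus $\om(\rho\,\cdot)$. We keep the old names for the rescaled objects. We extend $c$ to all $x\in\R^2$ by composing with the nearest point projection onto $\overline B$. Then \eqref{eq:coef} holds on $\R^2$, and
\begin{equation}\label{eq:small}
\om(1)\le\ep,\qquad \|c(x,\cdot)-c(0,\cdot)\|_{C^1}\le\Lambda\ep\quad(x\in\R^2).
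\end{equation}

Let $P$ be the harmonic function in $B$ with the boundary values of $u$. Then $P\in W^{3/2,2}(B)\subset W^{1,4}(B)$ and $\|\na P\|_{L^2(B)}\le\ep$. Define $v=u$ in $B$ and $v(x)=P(x/|x|^2)$ outside $B$. Extend $\Om$ by zero. We have
\begin{equation}\label{eq:v}
\|\na v\|_{L^2}\le2\ep,\qquad \na v\in L^4(\R^2\setminus B),\qquad |\Om|\le\Lambda|\na v| .
\end{equation}
We may assume that $v$ is not constant. Let $M$ be the maximal function of $|\na v|$. Then $0<M<\infty$ and $|\na v|\le M$ almost everywhere, and $\|M\|_{L^2}\le C\ep$. Put
\[
\beta_s=2^s|\{M>2^s\}|^{1/2}\quad(s\in\Z),\qquad Y_t=\sum_{s\ge t}\sigma_s\beta_s^2\quad(t\ge0),
\]
where $\sigma_s$ is defined by \eqref{eq:sigma} from the rescaled modulus. Note that $\sum_s\beta_s^2\le C\ep^2\le1$.

\begin{lemma}\label{lem:key}
If $\ep=\ep(m,\Lambda)$ is small enough, then
\[
\beta_t\le CY_t+C_u2^{-t/8}\qquad\text{for all integers }t\ge0 .
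\]
\end{lemma}

We first deduce the theorem from this estimate.

\begin{proof}[Proof of Theorem \ref{thm:sys}]
Lemmas \ref{lem:key} and \ref{lem:riccati} give $|\{M>2^t\}|\le C_u2^{-9t/4}$. As $x_0$ was arbitrary, the original solution belongs to $W^{1,p}_{\rm loc}(D)$ for $p<9/4$. In particular it is continuous.

The rest is a standard bootstrap. Suppose $\na u\in L^p_{\rm loc}$ with $2<p<4$, and let $q=2p/(4-p)$. For $a_0=a(x_0,u(x_0))$ we have $\dv(a_0\na u)=g(x_0,u(x_0))\Delta u$. Also, $|E|/|\na u|$ is small where $|\na u|$ is large. Hence near $x_0$
\[
\Delta u=\dv(Q_0\na u+E_0)+f_0,\qquad E_0\in L^\infty,\quad f_0\in L^{p/2},
\]
with $\|Q_0\|_{L^\infty}$ as small as we wish. The product of $u$ and a cutoff function solves an equation of the same form on $\R^2$, with compactly supported data. Now $\na\Delta^{-1}$ maps $L^{p/2}$ to $L^q$, and $I-\Pi Q_0$ is invertible on $L^2$ and on $L^2\cap L^q$. Therefore $\na u\in L^q_{\rm loc}$. Finitely many steps reach every exponent $p<4$, and one more step reaches every finite exponent.
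\end{proof}

The remainder of this section proves Lemma \ref{lem:key}.

\subsection{The adjoint form of \eqref{eq:sys}}

For a matrix valued function $k(x,y)$ write
\[
[k]_{ijl}=\tfrac12\big(\pa_jk_{il}+\pa_lk_{ij}-\pa_ik_{jl}\big).
\]
Given coefficients $c=(g,b)$, define a first order operator on maps $\psi\colon\R^2\to\R^m$ by
\begin{equation}\label{eq:Z}
(Z_c\psi)_i=g_{ij}\na\psi^j+b_{ij}\na^\perp\psi^j+\big([g]_{ijl}\na v^l+[b]_{ijl}\na^\perp v^l+\Om_{ij}\big)\psi^j .
\end{equation}
All coefficients are evaluated at $(x,v(x))$. No $x$-derivative of $c$ occurs in \eqref{eq:Z}.

This operator satisfies two identities. First, $\na v^i\cdot\na v^l$ is symmetric in $i,l$, and $\na v^i\cdot\na^\perp v^l$ is antisymmetric. So when \eqref{eq:Z} is multiplied by $\na v^i$, the last two terms of $[g]$ cancel, as do those of $[b]$. Thus
\[
Z_c\psi\cdot\na v=a\na v\cdot\na\psi+\tfrac12\psi^j\,\pa_ja\na v\cdot\na v-\psi\cdot(\Om\cdot\na v).
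\]
By \eqref{eq:sys} and the choice of $\rho$, it follows that for $\psi\in W^{1,2}_{\rm loc}\cap L^\infty$
\begin{equation}\label{eq:weak}
\int_BZ_c\psi\cdot\na v=\int_B(E\cdot\na\psi+f\cdot\psi)+\int_{\pa B}\psi\cdot X\nu,\qquad X\nu\in L^2(\pa B).
\end{equation}

Second, $[g]_{ijl}\psi^i\psi^j=\frac12\pa_lg_{ij}\psi^i\psi^j$, while $b_{ij}$, $[b]_{ijl}$ and $\Om_{ij}$ are antisymmetric in $i,j$. Hence, if $c$ is also $C^1$ in $x$,
\begin{equation}\label{eq:metric}
\tfrac12\na\big(g_{ij}(x,v)\psi^i\psi^j\big)
=\psi^i(Z_c\psi)_i+\tfrac12(\na_xg_{ij})(x,v)\psi^i\psi^j-\psi^i\na^\perp\big(b_{ij}(x,v)\psi^j\big).
\end{equation}

Our coefficients are not $C^1$ in $x$, so we mollify them. Put $r_0=1$ and define $r_n\downarrow0$ by
\[
\delta_n:=\om(r_n)=2^{-n}\om(1),\qquad\text{so that}\quad\sum_{n\ge0}\delta_n\le2\ep .
\]
Let $c_n=(g_n,b_n)$ be the mollification of $c$ in $x$ at scale $r_n$. It satisfies \eqref{eq:coef}, \eqref{eq:small} and
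\begin{equation}\label{eq:moll}
\|c_n(x,\cdot)-c(x,\cdot)\|_{C^1}\le\Lambda\delta_n,\qquad |\na_xc_n|\le C\delta_n/r_n .
\end{equation}
Define, for almost every $x$,
\[
\ell(x)=\#\{n\ge1: M(x)>1/r_n\},\qquad (\widetilde Z\psi)(x)=(Z_{c_{\ell(x)}}\psi)(x).
\]
Since $M\le1/r_{\ell+1}$, we have $\delta_\ell\le2\om(\min(1,1/M))\le4\om(1/(1+M))$. Consequently
\begin{equation}\label{eq:diff}
|\widetilde Z\psi-Z_c\psi|\le C\,\om\Big(\frac1{1+M}\Big)\big(|\na\psi|+M|\psi|\big).
\end{equation}

Finally we write $\widetilde Z$ as a perturbation of the gradient. Let $g_*=g(0,v)$, $b_*=b(0,v)$ and $\chi=g_*\psi$. By the product rule,
\begin{equation}\label{eq:chi}
\widetilde Z\psi=(I+Q)\na\chi+S\chi+\na^\perp(b_*\psi),\qquad Q=\big(a_{\ell}(x,v)-a(0,v)\big)g_*^{-1},
\end{equation}
where $a_n$ is formed from $c_n$. The field $S$ is linear in $(\na v,\Om)$, with bounded coefficients that are measurable in $x$ and continuous in $v$. By \eqref{eq:small} and \eqref{eq:v},
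\begin{equation}\label{eq:QS}
|Q|\le C\ep,\qquad |S|\le CM .
\end{equation}
From now on $T$ is the operator of Lemma \ref{lem:T} for these $Q$ and $M$.

\subsection{Bounded test functions}

\begin{proposition}\label{prop:test}
Let $\ep=\ep(m,\Lambda)$ be small. Let $\Sigma\subset\R^2$ have measure $0<|\Sigma|\le1$, and let $F\colon\R^2\to\R^m\otimes\R^2$ satisfy $|F|=|\Sigma|^{-1/2}\one_\Sigma$. Then there is $\psi\in\dot W^{1,4/3}$ with $\dv(\widetilde Z\psi-F)=0$ and
\begin{gather}
\|\psi\|_{L^4}+\|\na\psi\|_{L^{4/3}}\le C|\Sigma|^{1/4},\label{eq:t1}\\
\|\psi\|_{L^\infty}\le C,\label{eq:t2}\\
|\na\psi|\le C\big(|TF|+|Th|+M\big)\quad\text{for some field $h$ with }|h|\le CM.\label{eq:t3}
\end{gather}
In particular $\na\psi\in L^2$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Existence.

By \eqref{eq:chi} and Lemma \ref{lem:T}, the equation is equivalent to
\begin{equation}\label{eq:fix}
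\na\chi=T(F-S\chi).
\end{equation}
We have $\|S\chi\|_{L^{4/3}}\le\|S\|_{L^2}\|\chi\|_{L^4}\le C\ep\|\na\chi\|_{L^{4/3}}$. So the contraction principle gives a unique solution $\chi\in\dot W^{1,4/3}$, and $\|\na\chi\|_{L^{4/3}}\le C\|F\|_{L^{4/3}}=C|\Sigma|^{1/4}$. Since $|\na\psi|\le C(|\na\chi|+M|\chi|)$, we get \eqref{eq:t1}. Once \eqref{eq:t2} is known, \eqref{eq:t3} follows with $h=S\chi$.

\textbf{Step 2.} Reduction to an a priori estimate.

Keep $M$ and $\ell$ fixed. In \eqref{eq:Z} and \eqref{eq:chi}, replace $v$ by its mollification $v_k$ at scale $1/k$ with a radially decreasing kernel, and replace $\Om$ by $\Om\one_{\{|\Om|\le k\}}$. As $|\na v_k|\le M$, the resulting $Q_k,S_k$ satisfy \eqref{eq:QS}. They converge to $Q,S$ almost everywhere, so $S_k\to S$ in $L^2$. The solutions $\chi_k$ from Step 1 are bounded in $\dot W^{1,4/3}$. Any weak limit solves $\dv((I+Q)\na\chi+S\chi-F)=0$, and hence equals $\chi$.

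It is therefore enough to prove \eqref{eq:t2} when $v$ is smooth and $\na v,\Om$ are bounded, with a constant that uses only $|\na v|+|\Om|\le CM$. In this case $S\chi\in L^4$, so $\chi\in W^{1,4}(\R^2)$ by \eqref{eq:fix}. Thus $\psi$ is continuous and $N:=\|\psi\|_{L^\infty}$ is finite.

By \eqref{eq:fix},
\[
H:=|\na\psi|+NM\le H_1+H_2,\qquad H_1=C|TF|,\quad H_2=C\big(|T(S\chi)|+NM\big).
\]
Since $|S\chi|\le CNM$, Lemma \ref{lem:T} gives
\begin{equation}\label{eq:H}
\|H_1\|_{L^{2,1}}\le C,\qquad \|H_2\|_{L^2}\le C\ep N,\qquad \int H_2^4M^{-2}\le CN^4\int M^2\le CN^4 .
\end{equation}
The field $\widetilde Z\psi-F$ is divergence free and bounded by $CH+|F|$. Hence there is $\zeta\in W^{1,2}_{\rm loc}(\R^2,\R^m)$ with
\begin{equation}\label{eq:zeta}
\widetilde Z\psi=F+\na^\perp\zeta,\qquad \|\na\zeta\|_{L^2}+\|H\|_{L^2}\le C(1+\ep N).
\end{equation}

\textbf{Step 3.} Summation over annuli.

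Fix $z\in\R^2$ and put
\[
A_n=\{r_{n+1}<|x-z|<r_n\},\qquad w_n=\tfrac12(g_n)_{ij}(x,v)\psi^i\psi^j .
\]
Let $\bar w_n(r)$ be the mean of $w_n$ on the circle of radius $r$ about $z$. Then
\[
\bar w_{L}(r_{L+1})=\bar w_0(1)+\sum_{n=1}^{L}(\bar w_n-\bar w_{n-1})(r_n)-\sum_{n=0}^{L}\int_{A_n}\na w_n\cdot K_z .
\]
Here $\bar w_0(1)\le C$ by \eqref{eq:sob} and \eqref{eq:t1}, and $|w_n-w_{n-1}|\le C\delta_nN^2$ by \eqref{eq:moll}. Also $w_L\ge|\psi|^2/(2\Lambda)$. Letting $L\to\infty$, we obtain
\begin{equation}\label{eq:point}
|\psi(z)|^2\le C+C\ep N^2+C\sum_{n\ge0}\Big|\int_{A_n}\na w_n\cdot K_z\Big| .
\end{equation}
By \eqref{eq:metric} for $c_n$, and by \eqref{eq:zeta},
\[
\na w_n=\psi^iF_i+\tfrac12(\na_xg_n)_{ij}\psi^i\psi^j+\psi^i\na^\perp\big(\zeta-b_n(x,v)\psi\big)_i+\psi^i(Z_{c_n}\psi-\widetilde Z\psi)_i .
\]
Denote by $J_1,\dots,J_4$ the contributions of these four terms to the sum in \eqref{eq:point}.

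\textbf{Step 4.} Estimates of $J_1,\dots,J_4$.

(1) By \eqref{eq:lorentz}, $J_1\le N\int|F||K_z|\le CN$.

(2) By \eqref{eq:moll} and $\int_{A_n}|K_z|\le r_n$, we have $J_2\le CN^2\sum_n\delta_n\le C\ep N^2$.

(3) We have $|\na(b_n(x,v)\psi)|\le CH+CN\delta_n/r_n$. Lemma \ref{lem:wente}, the Cauchy--Schwarz inequality and \eqref{eq:zeta} give
\[
J_3\le C\sum_n\|H\|_{L^2(A_n)}\big(\|\na\zeta\|_{L^2(A_n)}+\|H\|_{L^2(A_n)}+N\delta_n\big)\le C(1+\ep N)^2 .
\]

(4) For $x\in A_n$, write $c_n-c_{\ell(x)}$ as a sum of consecutive differences $\pm(c_j-c_{j-1})$. Each has $C^1$ norm in $y$ at most $C\delta_j$, and so contributes at most $C\delta_jH$ to $|Z_{c_n}\psi-\widetilde Z\psi|$. The index $j\ge1$ occurs only if $\ell(x)<j\le n$ or $n<j\le\ell(x)$. In these two cases $x$ belongs respectively to
\[
G_j=\{|x-z|<r_j,\ M\le1/r_j\},\qquad G_j'=\{|x-z|>r_j,\ M>1/r_j\}.
\]
As the annuli are disjoint,
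\[
J_4\le CN\sum_{j\ge1}\delta_j\int_{G_j\cup G_j'}(H_1+H_2)|K_z| .
\]
The integrals are bounded uniformly in $j$. Indeed $\int H_1|K_z|\le C$ by \eqref{eq:lorentz}, and \eqref{eq:H} yields
\begin{align*}
\int_{G_j}H_2|K_z|&\le\Big(r_j^{-2}\int H_2^4M^{-2}\Big)^{1/4}\|K_z\|_{L^{4/3}(B_{r_j}(z))}\le CNr_j^{-1/2}r_j^{1/2}=CN,\\
\int_{G_j'}H_2|K_z|&\le\int H_2M\le CN .
\end{align*}
Therefore $J_4\le C\ep N(1+N)$.

\textbf{Step 5.} Conclusion.

Insert these bounds in \eqref{eq:point} and take the supremum over $z$. This gives $N^2\le C(1+N)+C\ep N^2$. For small $\ep$ we conclude that $N\le C$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:key}}

For integers $t\ge0$ put
\[
\alpha_t=2^t|\{|\na v|>2^t\}|^{1/2},\qquad \mu_t=\sup_{s\in\Z}2^{-(t-s)_+/8}\beta_s .
\]
Then $\alpha_t\le\beta_t\le\mu_t\le1$ and $\mu_s\le2^{(t-s)_+/8}\mu_t$. In Steps 1--3 we prove
\begin{equation}\label{eq:alpha}
\alpha_t\le C\ep\mu_t+CY_t+C_u2^{-t/2}.
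\end{equation}

\textbf{Step 1.} Duality.

Let $\Sigma=\{|\na v|>2^t\}$. We may assume that $|\Sigma|>0$. Note that
\begin{equation}\label{eq:Sigma}
|\Sigma|^{1/4}=2^{-t/2}\alpha_t^{1/2}\le2^{-t/2}.
\end{equation}
Apply Proposition \ref{prop:test} to $F=|\Sigma|^{-1/2}\one_\Sigma\na v/|\na v|$. Divergence free fields are orthogonal to gradients in $L^2(\R^2)$, so
\[
\alpha_t\le\int F\cdot\na v=\int\widetilde Z\psi\cdot\na v .
\]
By \eqref{eq:t1} we have $\|\widetilde Z\psi\|_{L^{4/3}}\le C|\Sigma|^{1/4}$. In view of \eqref{eq:v}, the integral over $\R^2\setminus B$ is at most $C_u2^{-t/2}$. On $B$ we use \eqref{eq:diff}, \eqref{eq:weak} and \eqref{eq:growth}, together with the monotonicity of $q\,\om(1/q)$. The boundary term in \eqref{eq:weak} is at most $C_u2^{-t/2}$ by \eqref{eq:sob}. We obtain
\[
\alpha_t\le C\int_B\om\Big(\frac1{1+M}\Big)\big((1+M)|\na\psi|+(1+M)^2|\psi|\big)+C_u2^{-t/2}.
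\]
By \eqref{eq:t1}, the set $B\cap\{M\le1\}$ contributes at most $C2^{-t/2}$. Let $V_s=\{2^s<M\le2^{s+1}\}$ for $s\in\Z$, so that $|V_s|\le4^{-s}\beta_s^2$. Then
\begin{equation}\label{eq:I}
\alpha_t\le C\sum_{s\ge0}\om_sI_s+C_u2^{-t/2},\qquad I_s=\int_{V_s}2^s|\na\psi|+4^s|\psi| .
\end{equation}
Recall that $\om_s\le\ep$ for $s\ge0$.

\textbf{Step 2.} The levels $s\le t$.

H\"older's inequality, \eqref{eq:t1} and \eqref{eq:Sigma} give
\[
I_s\le C\big(2^s|V_s|^{1/4}+4^s|V_s|^{3/4}\big)|\Sigma|^{1/4}
\le C2^{(s-t)/2}(\beta_s\alpha_t)^{1/2}\le C2^{-7(t-s)/16}\mu_t .
\]
So these levels contribute at most $C\ep\mu_t$ to \eqref{eq:I}.

\textbf{Step 3.} The levels $s>t$.

By \eqref{eq:t2} and \eqref{eq:t3},
\begin{equation}\label{eq:high}
I_s\le C\beta_s^2+C\int_{V_s}M|TF|+C\beta_s\|Th\|_{L^2(V_s)} .
\end{equation}
The first term contributes at most $CY_t$ to \eqref{eq:I}, because $\om_s\le\sigma_s$. By \eqref{eq:lorentz}, the second contributes at most
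\[
C\ep\,\|M\one_{\{M>2^t\}}\|_{L^{2,\infty}}\|TF\|_{L^{2,1}}\le C\ep\sup_{s\ge t}\beta_s\le C\ep\mu_t .
\]

For the third term write $h=\sum_{j\in\Z}h_j$ with $h_j=h\one_{V_j}$. The series converges in $L^2$, and $\|h_j\|_{L^2}\le C\beta_j$. Since $T$ is bounded on $L^2(M^{\pm1/2})$, we have $2^{\pm s/2}\|Th_j\|_{L^2(V_s)}^2\le C2^{\pm j/2}\beta_j^2$ for both signs. That is,
\[
\|Th_j\|_{L^2(V_s)}\le C2^{-|s-j|/4}\beta_j .
\]
So the third term of \eqref{eq:high} contributes at most
\[
C\sum_{s>t}\sum_{j\in\Z}2^{-|s-j|/4}\om_s\beta_s\beta_j .
\]
The part with $j\le t$ is at most $C\ep\mu_t$, since $\beta_s\le\mu_t$ and $\beta_j\le1$. For $j>t$, \eqref{eq:slow} gives
\[
\om_s\beta_s\beta_j\le\sigma_s\beta_s^2+2^{|s-j|/8}\sigma_j\beta_j^2,
\]
so this part is at most $CY_t$. This proves \eqref{eq:alpha}.

\textbf{Step 4.} Absorption.

The weak type $(1,1)$ inequality for the maximal function gives
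\[
\beta_s^2\le C2^s\int_{\{|\na v|>2^{s-1}\}}|\na v|\le C\sum_{j\ge s-1}2^{s-j}\alpha_j^2\le C\sup_{j\ge s-1}\alpha_j^2 .
\]
The right hand side of \eqref{eq:alpha} is nonincreasing in $t$. Hence, for $s\ge1$,
\[
\beta_s\le C\ep\mu_{s-1}+CY_{s-1}+C_u2^{-s/2}.
\]
Now fix $t\ge0$. We have $\mu_{s-1}\le C2^{(t-s)_+/8}\mu_t$ and
\[
Y_{s-1}\le Y_t+\ep\sum_{s-1\le j<t}\beta_j\le Y_t+C\ep\,2^{(t-s)_+/8}\mu_t .
\]
It follows that
\[
2^{-(t-s)_+/8}\beta_s\le C\ep\mu_t+CY_t+C_u2^{-t/8}
\]
for $s\ge1$. For $s\le0$ the left hand side is at most $2^{-t/8}$. Take the supremum over $s$ and choose $\ep$ with $C\ep\le\frac12$. As $\mu_t$ is finite, we get
\[
\beta_t\le\mu_t\le CY_t+C_u2^{-t/8},
\]
which is the assertion of Lemma \ref{lem:key}. \qed

\section{A remaining question}\label{sec:open}

The bound $|\Om|\le\Lambda|\na u|$ holds for the potentials that arise from harmonic maps into closed manifolds and from surfaces of bounded prescribed mean curvature. Rivi\`ere's theorem for \eqref{eq:riv}, however, needs no relation between $\Om$ and $u$.

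\begin{problem}
For which moduli $\om$ are all $W^{1,2}$ solutions of \eqref{eq:sys} continuous, if the first condition in \eqref{eq:growth} is weakened to $\Om\in L^2$?
\end{problem}

Condition \eqref{eq:D} is necessary by Section \ref{sec:radial}. Proposition \ref{prop:test} still applies, with $M$ the maximal function of $|\na v|+|\Om|$. But the level sets of $M$ are then no longer controlled by those of $|\na v|$, so Step 4 above is not available. We do not know whether \eqref{eq:D} remains sufficient.

\appendix

\section{Maps into closed manifolds}

\begin{lemma}\label{lem:ext}
Let $\cN\subset\R^m$ be a smooth closed submanifold, and let $(g,b)$ satisfy \eqref{eq:coef} on $\cN$. Then there are coefficients $(\hat g,\hat b)$ which satisfy \eqref{eq:coef} on $\R^m$, with the same $\om$ and a larger $\Lambda$, and have the following property. A map $u\in W^{1,2}(D,\cN)$ is a weak extremal of $\cF$ if and only if it is a weak extremal of the unconstrained integral $\hat\cF$ formed from $(\hat g,\hat b)$. If $b=0$ then $\hat b=0$, and if $g(x,\cdot)$ is smooth then so is $\hat g(x,\cdot)$.
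\end{lemma}

\begin{proof}
On a thin tubular neighbourhood of $\cN$ put
\[
\hat g(x,\cdot)=\pi^*g(x,\cdot)+|d(y-\pi(y))|^2,\qquad \hat b(x,\cdot)=\pi^*b(x,\cdot).
\]
The tensor $\hat g$ is uniformly positive, since $|d\pi(\eta)|^2+|\eta-d\pi(\eta)|^2\ge\frac12|\eta|^2$. Using a fixed cutoff function in $y$ that equals one near $\cN$, join $\hat g$ to the Euclidean metric and $\hat b$ to zero. Then \eqref{eq:coef} holds on $\R^m$. For maps $w$ with values near $\cN$,
\[
\hat\cF(w)=\cF(\pi(w))+\frac12\int_D|\na(w-\pi(w))|^2 .
\]
Take $w=u+t\varphi$ with $\varphi\in C_c^\infty(D,\R^m)$. Since $\pi(u)=u$, we have $|\na(w-\pi(w))|\le C|t|(|\varphi||\na u|+|\na\varphi|)$. So the last integral is $O(t^2)$, and the two first variations agree.
\end{proof}

\end{document}
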